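# Maximal Quantum Information Scrambling at the Causal Limit on Qutrit Processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unitary scrambles maximally if it spreads every traceless single-site operator over the whole system. Such a gate has been demonstrated on two superconducting qutrits. We extend it to any number $n$ of qutrits, at exactly the cost that causality requires. On every connected coupling graph our circuits use the fewest possible gates, $2n-3$ or $2n-4$. On lines, trees, rings, rectangular grids and complete graphs we also reach the smallest possible depth, which is $\lceil\log_2 n\rceil$ for even $n$ and all-to-all coupling. The only two-qutrit operations needed are the demonstrated gate and SWAP. Every site-to-site averaged out-of-time-ordered correlator takes its minimum value, so teleportation has unit fidelity from any input through any output. Qubit circuits cannot reach the causal limit on any graph. Finally, maximal scramblers exist for every size and local dimension except an even number of qubits.

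## I. INTRODUCTION

Scrambling hides local quantum information in many-body correlations, and its speed is a central question in the physics of black holes and quantum chaos [1,2]. It can be tested by a teleportation protocol whose fidelity grows as out-of-time-ordered correlators (OTOCs) decay [3,4]. Yoshida and Yao gave two gates for which this protocol is perfect, one on three qubits and one on two qutrits [4]. A three-qubit scrambler was realized with trapped ions [5]. Blok *et al.* [6] realized the qutrit gate
$$U_s|m,m'\rangle=|2m+m',\,m+m'\rangle \pmod 3$$
on a ring of transmons and verified it by five-qutrit teleportation. They were motivated in part by the expectation that higher-dimensional systems can saturate speed limits on scrambling.

The known routes to larger systems fall short of this ideal in different ways. Tree-like networks of perfect tensors double an operator's size in each layer [7], which gives the optimum when $n$ is a power of two and the necessary long-range couplings exist. Ref. [8] studies related light-cone-saturating schedules. With nearest-neighbor coupling, repeating a qutrit perfect tensor instead leaves fractal voids in the evolved operator [9]. Random circuits [10], deterministic shuffling circuits [11] and strong unitary designs [12,13] scramble approximately in depth of order $\log n$. They address broader diagnostics than ours, but they aim at Haar-random behavior. For many qutrits, the Haar value of the single-site OTOC is $17/81$ [4], whereas the minimum is $1/9$. The corresponding teleportation fidelities are $11/17$ and $1$.

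In this work we (i) construct maximal $n$-qutrit scramblers from $U_s$, (ii) prove that their depth or gate count is exactly optimal among all circuits, and (iii) show that qubits cannot match them. The lower bounds come from the classical gossip problem [14–17]. The difficulty in attaining them is destructive interference between different paths through a circuit, which we remove with single-qutrit phases. Our results are theoretical, and we report no experiments or simulations.

## II. QUDIT CIRCUITS

### A. Maximal scrambling and the causal limit

We place $n\ge2$ qudits of dimension $d$ on the vertices of a connected graph $G$. A layer consists of arbitrary two-qudit gates on disjoint edges. Single-qudit gates are free, and there are no ancillas or intermediate measurements.

Let $\mathrm{tr}$ be the normalized trace and $\|A\|^2=\mathrm{tr}\,A^\dagger A$. For a Pauli operator $P$ on site $i$, write $P_i(t)=UP_iU^\dagger$. The averaged OTOC between input $i$ and output $j$ is
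$$\mathcal O_{ij}=\frac1{d^4}\sum_{P,Q}\mathrm{tr}\big[P_i(t)^\dagger Q_j^\dagger P_i(t)Q_j\big]=\frac1{d^2}\sum_P\|E_jP_i(t)\|^2. \tag{1}$$
Here $E_j$, the average over conjugation by $Q_j$, deletes all Pauli strings that act nontrivially on $j$. The term $P=I$ gives $\mathcal O_{ij}\ge d^{-2}$.

We call $U$ a *maximal scrambler* if $\mathcal O_{ij}=d^{-2}$ for all $i,j$. Equivalently, every traceless single-site operator evolves into a combination of strings of weight $n$. This is the criterion used in Refs. [4–6].

Now regard each gate as a telephone call. Every site starts with one item of information, and two callers share all they know. If $j$ never learns the item of $i$, then $P_i(t)$ is trivial on $j$ and $\mathcal O_{ij}=1$. A maximal scrambler must therefore inform everyone of everything. Its depth is at least the *gossip time* $g(G)$, the fewest rounds in which this can be done. Its gate count is at least the fewest calls $c(G)$, which is known [14,15]:
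$$c(G)=\begin{cases}2n-4&\text{if $G$ contains a 4-cycle},\\ 2n-3&\text{otherwise.}\end{cases}\tag{2}$$

We say that a set $H$ of sites *spreads in $\tau$ rounds* if all other sites can be recruited in $\tau$ rounds, with each site that is in $H$ or already recruited adding at most one neighbor per round.

| Coupling graph | $g(G)$ |
|---|---|
| Line | $n-1$ for even $n$; $n$ for odd $n$ |
| Tree | $2\tau+1$, with $\tau$ the least spreading time of an edge |
| Ring | $n/2$ for even $n$; $(n+3)/2$ for odd $n$ |
| $a\times b$ grid, $a,b\ge2$ | $a+b-2$, except $5$ for $3\times3$ |
| Complete graph | $\lceil\log_2n\rceil$, plus $1$ for odd $n$ |
| Cartesian product of even lines and even rings | the diameter |

TABLE I. Classical gossip times [16,17]. Appendix B recalls the lower bounds. The last row includes hypercubes and even tori.

### B. Two-qudit gates without cancellation

Let $d=q$ be a prime power. Following quantum coding theory [18], we label the Pauli operator $X^xZ^z$ by $u=x+\theta z\in\mathbb F_{q^2}$, with a fixed $\theta\notin\mathbb F_q$. Write $\bar u=u^q$. Since
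$$\bar uu'-u\bar u'=(\theta-\bar\theta)(xz'-zx'),$$
a matrix $M$ over $\mathbb F_{q^2}$ with $\bar M^TM=I$ preserves commutation relations. It is therefore realized by a Clifford unitary. This unitary sends the label $u$ on site $i$ to a string with label $M_{ji}u$ on site $j$. Hence **it is a maximal scrambler exactly when $M$ has no zero entry.**

For $q\ge3$ we choose a scalar $\omega$ and a matrix $S$ over $\mathbb F_q$, as follows.

- For odd $q$, take $S=\begin{pmatrix}-1&1\\1&1\end{pmatrix}$ and $\omega\bar\omega=1/2$. Such an $\omega$ exists because the norm maps onto $\mathbb F_q^*$.
- For even $q$, take $S=\begin{pmatrix}a&1+a\\1+a&a\end{pmatrix}$ with $a\ne0,1$, and $\omega=1$.

In both cases $S$ has no zero entry and $\omega S$ is unitary. Our gates are
$$\Gamma_\lambda=\omega S\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad \lambda\bar\lambda=1. \tag{3}$$

For qutrits, set $\theta^2=-1$ and $\omega=1+\theta$. The gate $U_s$ maps $x\mapsto Sx$ and $z\mapsto S^{-T}z=-Sz$, that is, $u\mapsto S\bar u$. The maps $u\mapsto\omega\bar u$ and $u\mapsto\lambda u$ have determinant $1$ over $\mathbb F_3$, so they are single-qutrit Cliffords. Thus every $\Gamma_\lambda$ is $U_s$ dressed with single-qutrit Cliffords. The same holds for $\Gamma_\lambda$ followed by SWAP, which equals $\Gamma_\lambda\,\mathrm{diag}(-1,1)$.

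Appending a gate to a circuit mixes two rows $r,s$ of its matrix. We say the gate *merges* them if both new rows are nonzero on the entire union of the supports of $r$ and $s$.

**Lemma 1.** *The gate $\Gamma_\lambda$ merges $r$ and $s$ if no ratio $r_k/s_k$ on their common support lies in $\lambda\mathbb F_q^*$. Such a $\lambda$ exists if the ratios occupy at most $q/2$ cosets of $\mathbb F_q^*$. In particular, it exists if they lie in a single coset.*

*Proof.* The new rows are $\omega(S_{l1}r+\lambda S_{l2}s)$ for $l=1,2$. An entry in the union of the supports can vanish only if $r_k/s_k=-\lambda S_{l2}/S_{l1}$. There are $q+1$ elements of norm one. Each coset contains at most two of them, because the only ones in $\mathbb F_q$ are $\pm1$. ∎

A qutrit thus lets us avoid one dangerous coset at every gate. The schedules below are arranged so that this is enough.

## III. QUTRIT SCRAMBLING

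### A. Reaching the causal limit

**Theorem 1.** *Let $d\ge3$ and $d\not\equiv2\pmod4$. There is a maximal scrambler*

*(a) with exactly $c(G)$ gates, on every connected graph;*

*(b) of depth exactly $g(G)$, on every graph in Table I;*

*(c) of depth at most $2g(G)-1$ on every connected graph, and of depth exactly $g(G)$ if $d$ is a prime power with $d\ge2n$.*

*On trees, and on grids with even sides, one circuit attains both $c(G)$ and $g(G)$. For $d=3$, every gate is $U_s$ or SWAP up to single-qutrit Cliffords.*

Section II A shows that $c(G)$ and $g(G)$ cannot be beaten, even with non-Clifford gates. We construct the circuits from four ingredients.

*(i) Products.* Suppose $U$ and $U'$ are maximal scramblers on the same sites, with dimensions $d$ and $d'$. Then $U\otimes U'$ is one with dimension $dd'$, because $E_j$ factorizes. Our schedules do not depend on $q$, so it suffices to treat prime powers $q\ge3$.

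Likewise, on a rectangular array we may scramble every row maximally and then every column. The first step turns a traceless single-site operator into strings with exactly one nontrivial letter in each column. The second spreads each letter over its column. The result is a maximal scrambler, and the depths add.

*(ii) Attaching sites.* Let $M$ be a zero-free matrix on a set $H$, and let $v\notin H$ be adjacent to $h\in H$. Apply $\Gamma_1$ to $(v,h)$ and then apply $M$. With $e_k$ the unit row vectors, the row of $j\in H$ is now
$$\sum_{k\in H\setminus\{h\}}M_{jk}e_k+\omega M_{jh}(S_{21}e_v+S_{22}e_h),$$
which is zero-free on $H\cup\{v\}$. The row of $v$ is $\omega(S_{11}e_v+S_{12}e_h)$. Its two ratios to the row of $h$ both lie in $M_{hh}^{-1}\mathbb F_q^*$. By Lemma 1, one more gate on $(v,h)$ makes the whole matrix zero-free.

Sites recruited in the same round use disjoint edges and can be attached in parallel. Iterating gives the following.

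**Lemma 2.** *Suppose $H$ carries a zero-free circuit of depth $T$ with $N$ gates, and $H$ spreads in $\tau$ rounds. Then $G$ carries one of depth $T+2\tau$ with $N+2(n-|H|)$ gates.*

*(iii) Complete graphs with even $n$.* We use Knödel's schedule [16]. Let $n=2m$ and $T=\lceil\log_2n\rceil$. Name the sites $R_a,L_a$ with $a\in\mathbb Z_m$, and let $I_a=\{R_a,L_a\}$. In layer $t=1,\dots,T$, couple $R_a$ to $L_{a+2^{t-1}-1}$.

By induction, if every gate merges, these two rows then have support $I_a\cup\dots\cup I_{a+2^{t-1}-1}$. For $t<T$ we have $2^{t-1}<m$, so the incoming supports are disjoint and $\Gamma_1$ merges them. Before the last layer, every nonzero entry therefore lies in $\omega^{T-1}\mathbb F_q^*$. All ratios lie in one coset, and Lemma 1 lets the last layer merge. Since $2^{T-1}\ge m$, the result is zero-free.

*(iv) Rings.* A brickwork of SWAP gates carries half of the qudits clockwise and half counterclockwise. We let all pairs interact in the first and last layers. In between, only two "collector" qudits interact, one moving in each direction. Appendix A shows that this gives a zero-free circuit of depth $n/2$ for even $n$ and $(n+3)/2$ for odd $n$. For $n=4$ it has four gates.

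*Proof of Theorem 1.* For (a), apply Lemma 2 with $H$ a single edge carrying $\Gamma_1$, which gives $2n-3$ gates. If $G$ has a 4-cycle, take that cycle as $H$, which gives $2n-4$.

For (b), rings and even complete graphs are covered by (iii) and (iv). The other cases are as follows.

- *Trees.* Take $H$ to be the edge that spreads fastest. On a line, $\tau=\lceil n/2\rceil-1$.
- *Complete graphs with odd $n$.* Take $|H|=2^{\lfloor\log_2n\rfloor}$ and $\tau=1$. The depth is $\lfloor\log_2n\rfloor+2=\lceil\log_2n\rceil+1$.
- *Grids with an even side.* Take $H$ to be the central $\alpha\times\beta$ block, where $\alpha,\beta\in\{2,3\}$ have the parities of $a,b$. Its perimeter is a ring of four or six sites, which needs depth $\alpha+\beta-2$. Extending first the rows and then the columns in both directions gives $2\tau=a+b-\alpha-\beta$. The total depth is $a+b-2$.
- *Grids with odd sides and at least five columns.* Take $H$ to be the eight-site perimeter of the central $3\times3$ block, which needs depth $4$. Spread as before. The top middle site of $H$ is free in the first round and recruits the center. The total depth is again $a+b-2$. Transposing covers all odd grids except $3\times3$.
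- *The $3\times3$ grid.* Take a $2\times3$ block as $H$, with $\tau=1$. The depth is $5$.
- *Cartesian products.* Use (i). The depths and the diameters both add.

For (c), follow one item through an optimal gossip schedule. After its first call it is held by an edge, and this edge spreads in at most $g(G)-1$ rounds. Lemma 2 gives depth at most $2g(G)-1$. If $q\ge2n$, the ratios at any gate occupy at most $n\le q/2$ cosets. Every call of the optimal schedule can then be made a merging gate. ∎

As an example, applying $\Gamma_1$ to the pairs $(1,2)$, $(2,3)$, $(1,2)$ of a three-qutrit line gives
$$M=\begin{pmatrix}-1&-\omega&-\theta\\-\omega&-1&-\theta\\-\theta&-\theta&\omega\end{pmatrix}.$$
An eight-qutrit ring, the geometry of the chip in Ref. [6], is maximally scrambled in four layers containing twelve dressed $U_s$ gates and four SWAPs.

### B. Comparison with qubits

It is known that two qubits admit no maximal scrambler [19]. This obstruction persists at all sizes in two ways.

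**Theorem 2.** *Let $d=2$.*

*(a) For even $n$, every unitary satisfies $\sum_j\mathcal O_{ij}\ge(n+1)/4$ for each $i$. It is therefore not a maximal scrambler.*

*(b) For any $n$ and $G$, a circuit of depth at most $g(G)$, or with at most $c(G)$ gates, has $\mathcal O_{ij}\ge3/8$ for some $i,j$.*

The proof is in Appendix C. The minimum qubit OTOC is $1/4$, so the gap in (b) does not shrink with $n$. By Theorem 1(b), qutrits are thus the smallest sites that reach the causal limit on the graphs of Table I.

Part (a) describes the only obstruction to existence.

**Theorem 3.** *For $n,d\ge2$, a maximal scrambler exists unless $d=2$ and $n$ is even.*

*Proof.* First let $n$ be odd and $d=2$. Take $M=I+\zeta J$, where $J$ is the all-ones matrix and $\zeta\in\mathbb F_4\setminus\mathbb F_2$. Since $\zeta+\bar\zeta=\zeta\bar\zeta=1$, we have $\bar M^TM=I+(1+n)J=I$. The entries $\zeta$ and $1+\zeta$ are nonzero. Theorem 1 handles odd prime $d$, and tensor products then give every $d$ for odd $n$.

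For $n=2$, a maximal scrambler is a four-leg perfect tensor. These exist for every $d\ge3$, from orthogonal Latin squares when $d\neq6$ [20] and from Ref. [21] when $d=6$. Any even $n$ is a power of two times an odd number, so repeating the row and column construction in (i) completes the proof. ∎

### C. Verifying scrambling through quantum teleportation

The five-qutrit test of Ref. [6] extends to $2n+1$ qudits [3,4]. Site $i$ holds the message $|\psi\rangle$. Every other site $k$ shares an EPR pair with a mirror site $k'$, while $i'$ shares one with an output qudit. One applies $U\otimes U^*$ and projects $(j,j')$ onto the EPR state.

Without noise, the projection succeeds with probability $\mathcal O_{ij}$ and the conditional entanglement fidelity is $1/(d^2\mathcal O_{ij})$ [4]. The average state fidelity of the accepted runs is therefore
$$F_{ij}=\frac{1}{d+1}\Big(1+\frac1{d\,\mathcal O_{ij}}\Big).\tag{4}$$

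Our results give a sharp threshold for this experiment. Below depth $g(G)$, every circuit has a pair with $F_{ij}=1/d$, the value of a random guess. At depth $g(G)$, the qutrit circuits of Theorem 1(b) have $F_{ij}=1$ for all $n^2$ pairs. Every qubit circuit of that depth has a pair with $F_{ij}\le7/9$.

As for other Clifford scramblers [22], postselection is unnecessary. We have
$$|\psi\rangle_i|\mathrm{EPR}\rangle_{i',\rm out}=\frac1d\sum_P P_i|\mathrm{EPR}\rangle_{ii'}\otimes P^\dagger|\psi\rangle_{\rm out},$$
and $U\otimes U^*$ maps $P_i|\mathrm{EPR}\rangle^{\otimes n}$ to $P_i(t)|\mathrm{EPR}\rangle^{\otimes n}$. A Bell measurement on $(j,j')$ returns $M_{ji}u$, where $u$ labels $P$. Since $M_{ji}\ne0$, any one of the $n$ Bell pairs determines the correction $P$.

The gate count also controls the effect of faults. Suppose the $n$ EPR preparations, the $2N$ two-qudit gates and the Bell measurement each fail independently with probability at most $\epsilon$, and all else is ideal. The entanglement fidelity is then at least the probability of no fault, $(1-\epsilon)^{2N+n+1}$. On a line the exponent is $5(n-1)$.

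## IV. CONCLUSION

The two-qutrit gate of Ref. [6] suffices, with single-qutrit gates and SWAPs, to scramble any number of qutrits maximally. It does so with the minimum gate count on every connected graph, and with the minimum depth on the standard processor geometries. Qubits attain neither causal bound.

Three questions remain. First, for qutrits on graphs outside Table I we have determined the optimal depth only within a factor of two. Second, for $d=6,10,\dots$ we have proved existence but not the general cost. Third, our criterion concerns single-site messages and does not imply pseudorandomness. It would be interesting to find equally exact limits for messages occupying several sites.

## Appendix A: Ring circuits

Every active edge carries a SWAP. When we say that two qudits *interact*, a gate $\Gamma_\lambda$ precedes this SWAP, and the two count as one gate. Names follow the qudits as they move. The final permutation of rows does not affect whether the matrix is zero-free.

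We describe the support of a row by the indices $a$ of the input groups $I_a$ that it contains, and write $[a,b]=\{a,\dots,b\}$. Unless stated otherwise we use $\Gamma_1$.

In the first layer, $R_a$ and $L_a$ interact, where $I_a=\{R_a,L_a\}$. Their rows then have entries in $\omega\mathbb F_q^*$ on $I_a$. We will use the following observation.

(∗) If two later rows, restricted to $I_a$, are nonzero multiples of these first-layer rows, then their two ratios on $I_a$ lie in one coset.

The hypothesis holds as long as $I_a$ has entered each of the two rows only through merges in which the other incoming row vanished on $I_a$.

*Even rings.* Let $n=2m\ge4$. Start $R_a$ at site $2a$ and $L_a$ at site $2a+1$, with $a\in\mathbb Z_m$. Layer $t=1,\dots,m$ acts on the edges $(2a+t-1,\,2a+t)$. In that layer $R_a$ meets $L_{a+t-1}$.

In layers $2,\dots,m-1$, only the collectors $R_0$ and $L_0$ interact. The first meets $L_1,\dots,L_{m-2}$ in order, and the second meets $R_{m-1},\dots,R_2$. Each of these gates joins disjoint supports. Before the last layer the supports are:

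| Qudit | Support |
|---|---|
| $L_b$, $1\le b\le m-2$ | $[0,b]$ |
| $R_a$, $2\le a\le m-1$ | $\{0\}\cup[a,m-1]$ |
| $R_0$ | $[0,m-2]$ |
| $L_0$ | $\{0\}\cup[2,m-1]$ |
| $R_1$ | $\{1\}$ |
| $L_{m-1}$ | $\{m-1\}$ |

In layer $m$, every $R_a$ interacts with $L_{a-1}$. Each such pair of supports covers all inputs. The supports are disjoint for $a=0,1$, and otherwise overlap only in $I_0$. By (∗) and Lemma 1, each of these gates can be chosen to merge.

*Odd rings.* Let $n=2k+1$. Layer $t=1,\dots,k+2$ leaves site $t-1$ idle and acts on the edges $(t+2a-2,\,t+2a-1)$ for $a=1,\dots,k$. Start $R_a$ at site $2a-1$ for $1\le a\le k$, and $L_b$ at site $2b$ for $0\le b\le k$. Put $I_0=\{L_0\}$.

Call site $t+2a-1$ *slot $a$* of layer $t$, so that slot $0$ is idle. From one layer to the next, $R_a$ remains paired with slot $a$, while each $L$ moves down one slot modulo $k+1$. Thus $R_a$ meets $L_{a+t-1\bmod(k+1)}$ in layer $t$.

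In layers $2,\dots,k$, the collector $R_1$ interacts with $L_2,\dots,L_k$, and the collector $L_0$ interacts with $R_k,\dots,R_2$. All these gates join disjoint supports. We use $\Gamma_{\lambda_a}$ on $(R_1,L_a)$, with $\lambda_a$ to be chosen. Afterwards the supports are:

| Qudit | Support |
|---|---|
| $L_a$, $1\le a\le k$ | $[1,a]$ |
| $R_a$, $2\le a\le k$ | $\{0\}\cup[a,k]$ |
| $R_1$ | $[1,k]$ |
| $L_0$ | $\{0\}\cup[2,k]$ |

In layer $k+1$ only the two collectors interact. By (∗), the ratios of the row of $R_1$ to that of $L_0$ on $I_a$, for $2\le a\le k$, lie in a single coset $\lambda_a\rho_a\mathbb F_q^*$. Here $\rho_a$ is independent of all the chosen phases, since $\lambda_a$ rescales only the columns in $I_a$. At most two of the $q+1$ values of $\lambda_a$ make this coset equal to $\mathbb F_q^*$. We avoid those values for each $a$. Then $\Gamma_1$ merges the collectors, and both acquire full support.

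In layer $k+2$, every $R_a$ interacts with $L_a$. Their supports cover all inputs and overlap only in $I_a$. Observation (∗) applies, including for $a=1$, because $L_0$ vanished on $I_1$ when it met $R_1$. Lemma 1 completes a zero-free circuit of depth $k+2=(n+3)/2$.

## Appendix B: Gossip lower bounds

These classical arguments are included for completeness.

The diameter is always a lower bound. This covers even rings, Cartesian products, and all grids except $3\times3$.

The number of sites that know an item at most doubles in each round. For odd $n$, some site is also idle in the first round. This gives the bound for complete graphs, and the bound $5$ for any nine-site graph.

On an odd ring, consider the item of a site that is idle in the first round. At most two sites know it after round two, and at most two more learn it in each later round. Hence $2(g-1)\ge n$.

On a tree, let $t$ be the first round after which some site knows everything, and let $(v,w)$ be the call responsible. Reversing rounds $1,\dots,t-1$ shows that this edge spreads in $t-1$ rounds, so $t-1\ge\tau$. Before round $t$, site $v$ lacked an item held by $w$. That item came from $w$'s side of the edge and was unknown throughout $v$'s side. The same holds with $v$ and $w$ exchanged. The edge must therefore spread again after round $t$, which gives $g\ge t+\tau\ge2\tau+1$.

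## Appendix C: Proof of Theorem 2

A *Pauli triple* is a set of Hermitian operators $P_1,P_2,P_3$ that multiply like $\sigma_x,\sigma_y,\sigma_z$. Any two triples obey
$$\sum_{k=1}^3\mathrm{tr}(P_kQ_k)\ge-1.\tag{C1}$$
To see this, put $P_0=Q_0=I$. If $P_kP_l=\phi P_m$, then $Q_lQ_k=\bar\phi\,Q_m$, and each $m$ arises from four pairs $(k,l)$. Hence
$$0\le\Big\|\sum_{k=0}^3P_kQ_k\Big\|^2=\sum_{k,l}\mathrm{tr}(P_kP_lQ_lQ_k)=4\sum_{m=0}^3\mathrm{tr}(P_mQ_m).$$

*Part (a).* We use the state inversion that underlies shadow inequalities [23],
$$\tilde A=\sigma_y^{\otimes n}A^T\sigma_y^{\otimes n}.$$
This linear map reverses products and multiplies a string of weight $w$ by $(-1)^w$. If $P_k$ are the evolved Pauli operators of site $i$, then $Q_k=-\tilde P_k$ is also a triple.

Let $o_k$ be the total squared amplitude of odd-weight strings in $P_k$. Then $\mathrm{tr}(P_kQ_k)=2o_k-1$, and (C1) gives $\sum_ko_k\ge1$. For even $n$, every odd-weight string is trivial on some site. Therefore
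$$\sum_j\sum_{k=1}^3\|E_jP_k\|^2\ge1,\tag{C2}$$
and Eq. (1) gives $\sum_j\mathcal O_{ij}\ge(n+1)/4$.

*Part (b).* Remove the last layer, or the last gate if the hypothesis concerns gate count. The remaining schedule is too short for gossip, so some site $b$ has not received the item of some site $i$. If the removed part does not touch $b$, then $\mathcal O_{ib}=1$.

Otherwise it contains a gate $V$ on a pair $(a,b)$. Gates on other sites affect neither $\mathcal O_{ia}$ nor $\mathcal O_{ib}$. Just before $V$, the evolved triple of site $i$ has the form
$$P_k=\sum_{\alpha=0}^3(\sigma_\alpha)_a\otimes I_b\otimes A_{k\alpha},$$
with Hermitian $A_{k\alpha}$. Put $W_\alpha=V(\sigma_\alpha\otimes I)V^\dagger$, and define two real positive semidefinite matrices,
$$B_{\alpha\beta}=\sum_{k=1}^3\mathrm{tr}(A_{k\alpha}A_{k\beta}),\qquad K_{\alpha\beta}=\sum_{x\in\{a,b\}}\mathrm{tr}\big[(E_xW_\alpha)(E_xW_\beta)\big].$$
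We have $K_{00}=2$ and $K_{0\alpha}=0$ for $\alpha\ge1$. Write $B',K'$ for the $3\times3$ blocks with $\alpha,\beta\ge1$, and $\mathrm{Tr}$ for the ordinary matrix trace. Equation (1) becomes
$$4(\mathcal O_{ia}+\mathcal O_{ib})=2+2B_{00}+\mathrm{Tr}(B'K').\tag{C3}$$

Applying (C2) to the two-qubit gate $V$ gives $\mathrm{Tr}\,K'\ge1$.

To bound $B'$, take a real unit vector $\mathbf e$ and let $Y=\mathbf e\cdot\boldsymbol\sigma$ act on site $a$. The operators $YP_kY$ form a triple, so (C1) yields
$$B_{00}+\mathbf e^TB'\mathbf e=\sum_{k=1}^3\Big\|\frac{P_k+YP_kY}2\Big\|^2=\frac32+\frac12\sum_{k=1}^3\mathrm{tr}(P_kYP_kY)\ge1 .$$
Thus $B'\ge\max(0,1-B_{00})\,I$. The right side of (C3) is then at least $2+2B_{00}+\max(0,1-B_{00})\ge3$. One of $\mathcal O_{ia}$ and $\mathcal O_{ib}$ is therefore at least $3/8$. ∎

## References

[1] P. Hayden and J. Preskill, JHEP 09 (2007) 120.

[2] Y. Sekino and L. Susskind, JHEP 10 (2008) 065.

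[3] B. Yoshida and A. Kitaev, arXiv:1710.03363.

[4] B. Yoshida and N. Y. Yao, Phys. Rev. X **9**, 011006 (2019).

[5] K. A. Landsman *et al.*, Nature **567**, 61 (2019).

[6] M. S. Blok *et al.*, Phys. Rev. X **11**, 021010 (2021), arXiv:2003.03307.

[7] P. Hosur, X.-L. Qi, D. A. Roberts, and B. Yoshida, JHEP 02 (2016) 004.

[8] Y. Ma and A. Lucas, arXiv:2603.26874.

[9] H. Liu and S. Vardhan, arXiv:1912.08918.

[10] W. Brown and O. Fawzi, arXiv:1210.6644.

[11] T. Hashizume, G. S. Bentsen, S. Weber, and A. J. Daley, Phys. Rev. Lett. **126**, 200603 (2021).

[12] T. Schuster *et al.*, arXiv:2509.26310.

[13] T. Parella-Dilmé, J. Barberà-Rodríguez, S. F. E. Oliviero, and A. A. Mele, arXiv:2608.13491.

[14] R. Tijdeman, Nieuw Arch. Wisk. **19**, 188 (1971); B. Baker and R. Shostak, Discrete Math. **2**, 191 (1972); A. Hajnal, E. C. Milner, and E. Szemerédi, Canad. Math. Bull. **15**, 447 (1972).

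[15] D. J. Kleitman and J. B. Shearer, Discrete Math. **30**, 151 (1980); R. T. Bumby, SIAM J. Algebraic Discrete Methods **2**, 13 (1981).

[16] W. Knödel, Discrete Math. **13**, 95 (1975).

[17] A. M. Farley and A. Proskurowski, J. Combin. Inform. System Sci. **5**, 161 (1980); S. M. Hedetniemi, S. T. Hedetniemi, and A. L. Liestman, Networks **18**, 319 (1988).

[18] A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, IEEE Trans. Inf. Theory **44**, 1369 (1998); A. Ashikhmin and E. Knill, *ibid.* **47**, 3065 (2001).

[19] A. Higuchi and A. Sudbery, Phys. Lett. A **273**, 213 (2000); P. Zanardi, C. Zalka, and L. Faoro, Phys. Rev. A **62**, 030301 (2000).

[20] R. C. Bose, S. S. Shrikhande, and E. T. Parker, Canad. J. Math. **12**, 189 (1960); L. Clarisse, S. Ghosh, S. Severini, and A. Sudbery, Phys. Rev. A **72**, 012314 (2005).

[21] S. A. Rather *et al.*, Phys. Rev. Lett. **128**, 080507 (2022).

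[22] B. Yoshida, arXiv:2106.15628.

[23] E. M. Rains, IEEE Trans. Inf. Theory **45**, 2361 (1999); F. Huber, O. Gühne, and J. Siewert, Phys. Rev. Lett. **118**, 200502 (2017).
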